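\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Contractions quasisimilar to Pisier operators]{Which contractions are quasisimilar to polynomially bounded operators that are not similar to contractions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A60; Secondary 47A45, 47A65, 30J10}
\keywords{Polynomially bounded operator, quasisimilarity, contraction, outer function, Carleson--Newman product}

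\begin{abstract}
Gamal' found a $C_0$-contraction $A$, an outer function $g$, and a polynomially bounded operator $T$ which is not similar to a contraction, but is quasisimilar to $A$ by means of quasiaffinities with product $g(A)$. We determine all cases in which this happens. Let $A$ be any absolutely continuous contraction, and let $G$ be any quasiaffinity commuting with $A$. An operator $T$ with product $G$ exists if and only if $B(A)G^{-1}$ is unbounded for every Carleson--Newman Blaschke product $B$. The polynomial bound of $T$ can then be taken arbitrarily close to $1$. Some outer function of $A$ can serve as $G$ if and only if $\limsup_k\|A^kB(A)\|^{1/\sqrt k}=1$ for every such $B$. We also describe the contractions which are quasisimilar to no operator $T$ of this kind.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an operator on a complex separable Hilbert space $\cH$, and let $q$ be a Hilbert seminorm on $\cH$. For $x\in\cH^d$ put $q(x)^2=\sum_i q(x_i)^2$. Denote by $M_{cpb}(T,q)$ the infimum of all $M$ such that
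$$q(P(T)x)\le M\|P\|_\infty\, q(x),\qquad x\in\cH^d,$$
for all $d$ and all $d\times d$ matrix polynomials $P$. Here $\|P\|_\infty$ is the supremum of $\|P(z)\|$ over the unit disk $\D$. Allowing only $d=1$, we get $M_{pb}(T,q)$. We omit $q$ when it is the norm of $\cH$, and $T$ is \emph{polynomially bounded} if $M_{pb}(T)<\infty$. By Paulsen's theorem [Pa], $T$ is similar to a contraction exactly when $M_{cpb}(T)<\infty$.

For brevity, a polynomially bounded operator which is not similar to a contraction will be called a \emph{Pisier operator}. Solving a problem of Halmos [H], Pisier [Pi] proved:

\emph{For every $M>1$ there exists a Pisier operator $T$ with $M_{pb}(T)\le M$.}

A \emph{quasiaffinity} is an injective operator with dense range. Let $A$ on $\cH$ and $A'$ on $\cH'$ be contractions, and let $G$ be a quasiaffinity with $GA=A'G$. We say that $G$ \emph{factors through} $T$ if there are quasiaffinities $X$ and $Y$ such that
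\begin{equation}\label{fac}
YA=TY,\qquad XT=A'X,\qquad XY=G.
\end{equation}
Thus $T$ is quasisimilar to $A$ if and only if some quasiaffinity in the commutant $\{A\}'$ factors through $T$.

Let $S$ be the shift on $H^2$, and let $T_\theta$ be its compression to $H^2\ominus\theta H^2$, where $\theta$ is inner. Gamal' [G1, Theorem 7.1] constructed a Blaschke product $\theta$ and an outer function $g$ such that $g(T_\theta)$ factors through a Pisier operator. She deduced that the unilateral shift, the bilateral shift and certain reductive unitaries are quasisimilar to Pisier operators. In [G2] she obtained a cyclic Pisier operator annihilated by $\exp(a\frac{z+1}{z-1})$. In the opposite direction, no absolutely continuous Pisier operator is annihilated by a \emph{Carleson--Newman product}, that is, by a finite product of interpolating Blaschke products [G3, Theorem 3.2].

We replace these examples by necessary and sufficient conditions. Throughout the paper $A$ and $A'$ are \emph{absolutely continuous} (a.c.) contractions: they have no singular unitary summand. This costs no generality, because the singular part of a polynomially bounded operator splits off, is respected by intertwining operators, and is similar to a unitary operator ([M], [K]). Consider the condition
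\begin{equation}\label{cn}
\begin{gathered}
\text{there exist a Carleson--Newman product $B$ and $C>0$ such that}\\
\|B(A)x\|\le C\|Gx\|\quad\text{for every }x\in\cH.
\end{gathered}
\end{equation}
Our main result is Theorem \ref{main}:

\emph{$G$ factors through a Pisier operator if and only if \eqref{cn} fails. In this case the operator can be chosen with $M_{pb}$ arbitrarily close to $1$.}

From it we find all contractions which can take the place of $T_\theta$ in Gamal's theorem (Theorem \ref{outer}):

\emph{There exists an outer $g\in H^\infty$ such that $g(A)$ factors through a Pisier operator if and only if $\limsup_k\|A^kB(A)\|^{1/\sqrt k}=1$ for every Carleson--Newman product $B$.}

This covers every a.c.\ contraction outside the class $C_{00}$. In particular, the answer to K\'erchy's Question 18 in [K], shown in [G1] to be negative for some unitary operators, is negative for every unitary operator which is not singular. Theorem \ref{rigid} describes the contractions which are not quasisimilar to any Pisier operator.

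The necessity part of the main theorem is a variant of the result of [G3]. The use of disk automorphisms to move finite pieces of Pisier's example comes from [G1]. The main new step is Theorem \ref{key}, which produces one Carleson--Newman product from estimates for individual vectors. Its proof uses weighted Fekete points, Jones' interpolation formula and Wolff's theorem on ideals.

The following standard facts will be used without further reference.

\begin{proposition}
The quantities $M_{pb}$ and $M_{cpb}$ do not increase under restrictions and quotients. They are preserved by taking adjoints and by automorphisms of $\D$. For an orthogonal sum they equal the supremum over the summands. If $q_k\to q$ pointwise, then $M_{cpb}(T,q)\le\liminf_k M_{cpb}(T,q_k)$.
\end{proposition}

\begin{proof}
For automorphisms and sums see [G1, Section 1]. The other assertions follow directly from the definition.
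\end{proof}

Sections 2 and 3 are preparatory. Section 4 contains the key step, and Section 5 the proof of the main theorem. Outer functions of $A$ are treated in Section 6, and arbitrary quasisimilarities in Section 7.

We write $m$ for normalized Lebesgue measure on the unit circle $\T$, and $\cB$ for the closed unit ball of $H^\infty$ with the topology of pointwise convergence. The minimal unitary dilation of $A$ is a.c., and $f\mapsto f(A)$ is continuous from $\cB$ to the weak operator topology. If $g\in H^\infty$ is outer, then $g(A)$ is a quasiaffinity. See [SFBK, Chapters II and III] for these facts.

\section{Preliminaries: function theory}

For $z,w\in\D$ put
$$\beta_w(z)=\frac{w-z}{1-\overline wz},\quad \rho(z,w)=|\beta_w(z)|,\quad D(w,r)=\{z:\rho(z,w)\le r\}.$$
If $F$ is an analytic function from $\D$ to the closed unit ball of a Hilbert space, then division by $\beta_w$ gives
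\begin{equation}\label{lip}
\|F(z)-F(w)\|\le2\rho(z,w).
\end{equation}
Also,
\begin{equation}\label{har}
1-\rho(z,\lambda)^2\ge\tfrac13\bigl(1-\rho(w,\lambda)^2\bigr)\quad\text{if }\rho(z,w)\le\tfrac12,
\end{equation}
as one sees by moving $w$ to $0$.

Blaschke products are allowed to be finite or constant. For a finite set $\Lambda\subset\D$ put $B_\Lambda=\prod_{\lambda\in\Lambda}\beta_\lambda$. For a Blaschke product $B$ with zeros $z_j$, counted with multiplicity, put
$$\kappa(B)=\sup_{w\in\D}\sum_j\bigl(1-\rho(w,z_j)^2\bigr).$$
Then $B$ is a Carleson--Newman product if and only if $\kappa(B)<\infty$ ([Ga, Lemma VI.3.3], [MS]). For a continuous $u\colon\D\to[0,1]$ and $N\ge1$ put
$$L(u)=\sup_{w\in\D}\int_\T\log\frac1{u(\beta_w(\zeta/2))}\,dm(\zeta),\qquad
\cB_N=\{f\in\cB: L(|f|)\le N\}.$$

\begin{lemma}\label{basic}
{\rm(i)} $\kappa(B)/2\le L(|B|)\le\kappa(B)$ for every Blaschke product $B$.

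{\rm(ii)} $\cB_N$ is compact. Every $f\in\cB_N$ equals $Bv$, where $\kappa(B)\le 2N$ and $v$ is invertible in $H^\infty$.

{\rm(iii)} Let $\kappa(B)\le N$. Then $B$ has at most $2N$ zeros in any $D(z,1/2)$. If $0<r\le1/2$ and $\rho(z,z_j)\ge r$ for all $j$, then $|B(z)|\ge r^{2N}$.

{\rm(iv)} Let $\kappa(B)\le N$, and for each $j$ choose at most $n$ points of $D(z_j,1/2)$, with repetitions allowed. The chosen points are the zeros of a Blaschke product $B'$ with $\kappa(B')\le3nN$.

{\rm(v)} If the functions $\log u_k\le0$ are subharmonic and $L(u_k)\to\infty$, then there are $w_k\in\D$ such that $u_k(\beta_{w_k}(z))\to0$ for $|z|<1/2$.
\end{lemma}

\begin{proof}
(i) By Jensen's formula, a zero with $\rho(w,z_j)=t$ contributes $\min(\log2,\log\frac1t)$ to the integral. This number lies between $(1-t^2)/2$ and $1-t^2$.

(ii) $\cB_N$ is closed in $\cB$ by Fatou's lemma, and $0\notin\cB_N$. Write $f=Bv$ with $v\in\cB$ free of zeros. Then $B,v\in\cB_N$, and $|v|\ge e^{-N}$ by the mean value property.

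(iii) Each zero in $D(z,1/2)$ contributes at least $3/4$ to the sum in $\kappa(B)$. By convexity in $t^2$, we have $\log\frac1t\le2(1-t^2)\log\frac1r$ for $r\le t\le1$.

(iv) This follows from \eqref{har}.

(v) Choose $w_k$ so that the integrals tend to infinity, and majorize $\log u_k\circ\beta_{w_k}$ by its Poisson integral over the circle $|z|=1/2$.
\end{proof}

The next lemma is a known form of Jones' interpolation formula [J].

\begin{lemma}\label{jones}
Suppose $\Lambda=\{z_1,\dots,z_n\}$ and $\kappa(B_\Lambda)\le K$. Then there are $\psi_i\in H^\infty$ such that $\sum_i|\psi_i|^2\le1$ and $|\psi_i(z_i)|\ge e^{-K}$.
\end{lemma}

\begin{proof}
Let $|z_1|\le\dots\le|z_n|$. Put
$$\alpha_j(z)=(1-|z_j|^2)\frac{1+\overline z_jz}{1-\overline z_jz},\qquad
\psi_i(z)=\frac{1-|z_i|^2}{1-\overline z_iz}\exp\Bigl(-\frac12\sum_{j\ge i}\alpha_j(z)\Bigr).$$
The real part of $\alpha_j$ is $a_j(z)=(1-|z_j|^2)(1-|z_jz|^2)/|1-\overline z_jz|^2$. Hence
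$$\sum_i|\psi_i|^2\le\sum_ia_i\exp\Bigl(-\sum_{j\ge i}a_j\Bigr)\le\int_0^\infty e^{-t}dt=1.$$
For $j\ge i$ we have $a_j(z_i)\le2(1-\rho(z_i,z_j)^2)$, which gives the second estimate.
\end{proof}

Let $\Omega$ be a nonempty family of functions $\D\to(0,1]$, and let $\tau>0$. Call a finite set $\Lambda\subset\D$ \emph{$(\Omega,\tau)$-admissible} if for every $z\in\Lambda$ there is $\omega\in\Omega$ with
$$\omega(z)\le\tau|B_{\Lambda\setminus\{z\}}(z)|.$$
Subsets of admissible sets are admissible.

\begin{lemma}\label{fekete}
Suppose $\kappa(B_\Lambda)\le N$ for all $(\Omega,\tau)$-admissible sets $\Lambda$. Then there are a Carleson--Newman product $B$ and $c>0$ such that $c|B|\le\omega$ for all $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Let $E\subset\D$ be finite, and let $\omega_0$ be the minimum of finitely many members of $\Omega$. Choose $\Lambda\subset E$, possibly empty, which maximizes
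$$\prod_{\{z,w\}\subset\Lambda,\ z\ne w}\rho(z,w)\ \prod_{z\in\Lambda}\frac{\tau}{\omega_0(z)}.$$
Removing a point does not increase this quantity, so $\Lambda$ is admissible and $B_\Lambda\in\cB_N$. Adding a point does not increase it either, so $\tau|B_\Lambda|\le\omega_0$ on $E$. Since $\cB_N$ is compact, some $f\in\cB_N$ satisfies $\tau|f|\le\omega$ on $\D$ for all $\omega\in\Omega$. Take for $B$ the Blaschke factor of $f$.
\end{proof}

We need Wolff's theorem for infinitely many generators. It is the case $\psi(x)=e^{-x/2}$ of [T, Theorem 0.1]. The uniform bound is given by the proof there; see also [HW].

\begin{theorem}\label{wolff}
There is an absolute constant $C_0$ with the following property. If $f,f_j\in H^\infty$ and $|f|^2\le\sum_j|f_j|^2\le1$ in $\D$, then $f^3=\sum_jf_jg_j$ for some $g_j\in H^\infty$ with $\sum_j|g_j|^2\le C_0^2$.
\end{theorem}

\section{Preliminaries: renorming of the shift}

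The following lemma plays the role of [G1, Theorem 6.3]. Its proof uses only the statement of Pisier's theorem.

\begin{lemma}\label{seed}
Let $M>1$ and $K>0$. There is an equivalent Hilbert norm $\nu$ on $H^2$ such that $M_{pb}(S,\nu)\le M$ and $M_{cpb}(S,\nu)>K$.
\end{lemma}

\begin{proof}
Take a Pisier operator $T$ with $M_{pb}(T)\le M$. There are a matrix polynomial $P$, a vector $x=(x_1,\dots,x_d)$ and $0<r<1$ such that $\|P(rT)x\|>K\|P\|_\infty\|x\|$. Let $S_d$ be the shift on $(H^2)^d$. For $\delta>0$ the formula
$$q(f)^2=\Bigl\|\sum_{i=1}^df_i(rT)x_i\Bigr\|^2+\delta\|f\|^2$$
defines an equivalent norm on $(H^2)^d$, and $M_{pb}(S_d,q)\le M$. Fix $\delta$ so small that $M_{cpb}(S_d,q)>K$.

Choose distinct $\lambda_1,\dots,\lambda_d\in\D$. The invariant subspaces $\mathcal N_k=\oplus_i\beta_{\lambda_i}^kH^2$ decrease to $\{0\}$. Therefore the $q$-distance from $f$ to $\mathcal N_k$ tends to $q(f)$. For large $k$, the quotient $R$ of $S_d$ by $\mathcal N_k$, with the norm induced by $q$, thus satisfies $M_{pb}(R)\le M$ and $M_{cpb}(R)>K$. It is similar to a finite sum of Jordan blocks with distinct eigenvalues, so it has a cyclic vector $e$. Put $\nu(f)^2=\|f(R)e\|^2+\delta'\|f\|^2$ with a sufficiently small $\delta'>0$.
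\end{proof}

\section{Operators intertwining the shift with a contraction}

In this section and the next, $G\colon\cH\to\cH'$ is a quasiaffinity with $GA=A'G$. Let $\cW$ be the space of all operators $W\colon H^2\to\cH$ with $WS=AW$. They satisfy $W(fh)=f(A)Wh$ for $f\in H^\infty$. Put
$$\cW_G=\{W\in\cW:\|GW\|\le1\}.$$
Let $e_z(\zeta)=(1-|z|^2)^{1/2}/(1-\overline z\zeta)$ be the normalized reproducing kernel of $H^2$. For $W\in\cW$ put
$$\|f\|_W^2=\|f\|^2+\|Wf\|^2,\qquad \omega_W(z)=\sup\{|\langle f,e_z\rangle|:\|f\|_W\le1\}\in(0,1].$$

\begin{lemma}\label{omega}
Let $W,W_1,W_2\in\cW$ and $f,\varphi\in\cB$.

{\rm(i)} $\log\omega_W$ is subharmonic, and $|\omega_W(z)-\omega_W(w)|\le2\rho(z,w)$.

{\rm(ii)} If $W_1-W_2=2\varphi(A)W$, then $|\varphi|\,\omega_{W_1}\omega_{W_2}\le\omega_W$.

{\rm(iii)} If $|f|\le\omega_W$, then $\|f(A)^3W\|\le C_0$.

{\rm(iv)} If $\|f(A)W\|\le C$, where $C\ge1$, then $|f|\le2C\omega_W$.
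\end{lemma}

\begin{proof}
Put $Q=I+W^*W$. Since $S^*QS\le Q$, the operator $Q^{1/2}SQ^{-1/2}$ is a contraction. So is its adjoint, whence $SQ^{-1}S^*\le Q^{-1}$. Write $Q^{-1}-SQ^{-1}S^*=\sum_j\langle\cdot,f_j\rangle f_j$ with $f_j\in H^2$. As $S^{*n}\to0$ strongly,
$$Q^{-1}=\sum_{j}\sum_{n\ge0}\langle\cdot,S^nf_j\rangle S^nf_j .$$
Consequently $\omega_W(z)^2=\langle Q^{-1}e_z,e_z\rangle=\sum_j|f_j(z)|^2$. Together with \eqref{lip}, this gives (i). Moreover, the operator $\Phi\colon(h_j)\mapsto\sum_jf_jh_j$ from $\oplus_jH^2$ to $H^2$ satisfies $\Phi\Phi^*=Q^{-1}$. Hence $\|Q^{1/2}\Phi\|=1$, that is,
\begin{equation}\label{row}
\Bigl\|\sum_jf_jh_j\Bigr\|_W^2\le\sum_j\|h_j\|^2.
\end{equation}
Part (iii) follows from \eqref{row} and Theorem \ref{wolff}. For (iv), note that $\|fe_z\|_W\le2C$.

To prove (ii), fix $z$. By \eqref{row}, the function $a=\sum_j\overline{f_j(z)}f_j/\omega_W(z)\in\cB$ satisfies $a(z)=\omega_W(z)$ and $\|ah\|_W\le\|h\|$ for all $h\in H^2$. Let $a_1,a_2$ be such functions for $W_1,W_2$, and put $h=a_1a_2e_z$. Then $W(\varphi h)=\frac12(W_1h-W_2h)$, so
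$$\|\varphi h\|_W^2\le\tfrac12\|h\|_{W_1}^2+\tfrac12\|h\|_{W_2}^2\le1.$$
It remains to note that $\langle\varphi h,e_z\rangle=\varphi(z)a_1(z)a_2(z)$.
\end{proof}

\begin{lemma}\label{enough}
Suppose $f\in H^\infty$ and $|f|\le\omega_W$ for all $W\in\cW_G$. Then $\|f(A)^3x\|\le C_0\|Gx\|$ for all $x\in\cH$.
\end{lemma}

\begin{proof}
The unitary dilations of $A$ and $A'$ provide nonnegative $v,v'\in L^1(m)$ such that $\int v'dm=\|Gx\|^2$ and
$$\|p(A)x\|^2\le\int|p|^2v\,dm,\qquad\|p(A')Gx\|^2\le\int|p|^2v'\,dm$$
for all polynomials $p$. Let $h\in H^2$ be outer with $|h|^2=v'+\varepsilon(1+v)$. The functions $ph$ are dense in $H^2$, so $W(ph)=p(A)x$ defines an operator $W\in\cW_G$. By Lemma \ref{omega}(iii), $\|f(A)^3x\|\le C_0\|h\|$. Let $\varepsilon\to0$.
\end{proof}

The next lemma merges operators $W_i$ whose functions $\omega_{W_i}$ are small at different points.

\begin{lemma}\label{merge}
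Let $N\ge1$, $0<c\le1$ and $0<\tau\le\min(c^2/36,e^{-9N})$. Suppose $\Lambda=\{z_1,\dots,z_n\}$, $W_i\in\cW$, $\varphi_i\in\cB$, and
$$|\varphi_i(z_i)|\ge c,\qquad \omega_{W_i}(z_i)\le r_i:=\tau|B_{\Lambda\setminus\{z_i\}}(z_i)|.$$
For $\epsilon\in\{-1,1\}^n$ put $W_\epsilon=\sum_i\epsilon_i\varphi_i(A)W_i$. If $L(\omega_{W_\epsilon})\le N$ for all $\epsilon$, then $\kappa(B_\Lambda)\le48N$.
\end{lemma}

\begin{proof}
The function $u=-8\cdot2^{-n}\sum_\epsilon\log\omega_{W_\epsilon}$ is nonnegative, continuous and superharmonic. Pair the sign vectors which differ only in the $i$th place. Lemma \ref{omega}(ii) then gives
$$u\ge4\log(|\varphi_i|/\omega_{W_i}).$$
On the disk $D_i=D(z_i,r_i)$ we have $\omega_{W_i}\le3r_i$ and $|\varphi_i|\ge c/2\ge3\sqrt{r_i}$. Therefore
$$u\ge2\log(1/r_i)\ge9N\quad\text{on }D_i.$$
By \eqref{lip}, $|B_\Lambda|\ge r_i(r_i/\tau-2r_i)\ge r_i^2$ on $\partial D_i$. Thus $u+\log|B_\Lambda|$, which is superharmonic in $\D\setminus\bigcup_iD_i$, has nonnegative lower limits on the boundary of this set. By the minimum principle,
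$$u\ge\min\bigl(9N,\log(1/|B_\Lambda|)\bigr)\quad\text{in }\D.$$

Fix $w\in\D$ and put $s=\sum_i(1-\rho(w,z_i)^2)$. By \eqref{har}, for $z\in D(w,1/2)$ we have
$$\log\frac1{|B_\Lambda(z)|}\ge\frac12\sum_i(1-\rho(z,z_i)^2)\ge\frac s6.$$
Hence $\min(9N,s/6)\le\int u(\beta_w(\zeta/2))\,dm(\zeta)\le8N$, and $s\le48N$.
\end{proof}

\begin{theorem}\label{key}
If $\sup\{L(\omega_W):W\in\cW_G\}<\infty$, then \eqref{cn} holds.
\end{theorem}

\begin{proof}
Let $N\ge1$ be an upper bound. Put $c=e^{-2(48N+1)}$, take $\tau$ as in Lemma \ref{merge}, and put $\Omega=\{\omega_W:W\in\cW_G\}$. We show by induction on the cardinality that $\kappa(B_\Lambda)\le48N$ for every $(\Omega,\tau)$-admissible $\Lambda$. This is clear for the empty set.

Let $\Lambda=\{z_1,\dots,z_n\}$ be admissible, with corresponding operators $W_i\in\cW_G$. Removing one point and using the induction hypothesis, we get $\kappa(B_\Lambda)\le48N+1$. Take $\psi_i$ from Lemma \ref{jones} and put $\varphi_i=\psi_i^2$. Then $|\varphi_i(z_i)|\ge c$ and
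$$GW_\epsilon=\sum_i\epsilon_i\,\psi_i(A')\,GW_i\,\psi_i(S).$$
The column $(\psi_i(S))_i$ is a contraction, and by the dilation theorem so is the row $(\psi_i(A'))_i$. Hence $W_\epsilon\in\cW_G$, and Lemma \ref{merge} gives $\kappa(B_\Lambda)\le48N$.

Now Lemmas \ref{fekete} and \ref{enough} yield \eqref{cn}, with the cube of the product from Lemma \ref{fekete}.
\end{proof}

\section{The construction of operators with a prescribed product of intertwining quasiaffinities}

We begin with the obstruction; compare [G3].

\begin{proposition}\label{obstr}
Suppose \eqref{cn} holds and $G$ factors through a polynomially bounded operator $T$. Then $T$ is similar to a contraction.
\end{proposition}

\begin{proof}
Put $M=M_{pb}(T)$, and take $X,Y$ from \eqref{fac}. Approximating $f\in H^\infty$ by its Fej\'er means, we see that $f(T)Y=Yf(A)$ defines an operator $f(T)$ of norm at most $M\|f\|_\infty$. This calculus is multiplicative and weakly continuous on $\cB$, and $Xf(T)=f(A')X$. Call an inner function $b$ \emph{good} if $\|(bF)(T)\|\le C_b\|F\|_\infty$ for all square matrices $F$ over $H^\infty$. We have to show that $1$ is good.

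By \eqref{cn}, $B(A)=ZG$ for a bounded $Z$. Then $B(T)=YZX$, since the two sides agree on the range of $Y$. So $(Bf)(T)=YZf(A')X$, and $B$ is good. It now suffices to prove that $b$ is good whenever $b_1b$ is good and $b_1$ is an interpolating Blaschke product.

Let $z_j$ be the zeros of $b_1$. By P.~Beurling's theorem [Ga, Theorem VII.2.1], there are $\varphi_j\in H^\infty$ with $\varphi_j(z_k)=\delta_{jk}$ and $\sum_j|\varphi_j|\le C$. Averaging over signs gives
$$\sum_j\|\varphi_j(T)x\|^2\le M^2C^2\|x\|^2,\qquad\sum_j\|\varphi_j(T)^*y\|^2\le M^2C^2\|y\|^2.$$
Let $\|F\|_\infty\le1$ and put $F_1=\sum_jF(z_j)\varphi_j^2$. Then $F=F_1+b_1F_2$ with $\|F_2\|_\infty\le1+C^2$. Letting $\varphi_j(T)$ act coordinatewise, we get
$$|\langle F_1(T)x,y\rangle|\le\sum_j|\langle F(z_j)\varphi_j(T)x,\varphi_j(T)^*y\rangle|\le M^2C^2\|x\|\|y\|.$$
Thus $\|(bF)(T)\|\le M^3C^2+C_{b_1b}(1+C^2)$.
\end{proof}

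\begin{lemma}\label{step}
Suppose \eqref{cn} fails, $M>1$, $K,\eta>0$, and $q$ is an equivalent Hilbert norm on $\cH$. Then there are an operator $R$ on a Hilbert space $\cE$ and an operator $V\colon\cE\to\cH$ such that $M_{pb}(R)\le M$, $VR=AV$, $\|GV\|\le\eta$, and $M_{cpb}(A,q')>K$, where $q'$ is the equivalent norm given by
\begin{equation}\label{inf}
q'(x)^2=\inf_{f\in\cE}\bigl(q(x-Vf)^2+\|f\|_\cE^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take $\nu$ from Lemma \ref{seed}, multiplied by a constant so that $\|f\|\le\eta\nu(f)$, and put $\cE=(H^2,\nu)$. By Theorem \ref{key} and Lemma \ref{basic}(v), there are $W_k\in\cW_G$ and $w_k\in\D$ such that $\omega_{W_k}(\beta_{w_k}(z))\to0$ for $|z|<1/2$.

The operator $U_kf=e_{w_k}\cdot(f\circ\beta_{w_k})$ is unitary on $H^2$. Put $V_k=W_kU_k$ and $R_k=\beta_{w_k}(S)$, and regard them as operators defined on $\cE$. Then
$$M_{pb}(R_k)\le M,\quad\|GV_k\|\le\eta,\quad V_kR_k=AV_k,\quad V_kS=\beta_{w_k}(A)V_k.$$
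Since $|\langle h,e_z\rangle|=|\langle U_kh,e_{\beta_{w_k}(z)}\rangle|$, we also have
\begin{equation}\label{small}
|\langle h,e_z\rangle|\le\omega_{W_k}(\beta_{w_k}(z))\bigl(\|h\|^2+\|V_kh\|^2\bigr)^{1/2},\qquad h\in H^2.
\end{equation}

Let $q'_k$ be given by \eqref{inf} with $V=V_k$. Fix $f\in H^2$. The infimum in \eqref{inf} is attained, so for some $h_k\in H^2$
$$q_k'(V_kf)^2=q(V_kh_k)^2+\nu(f-h_k)^2\le\nu(f)^2.$$
The sequences $h_k$ and $V_kh_k$ are therefore bounded. By \eqref{small}, $h_k(z)\to0$ for $|z|<1/2$, so $h_k\to0$ weakly. Hence $\liminf\nu(f-h_k)\ge\nu(f)$, and $q_k'(V_kf)\to\nu(f)$. It follows that for large $k$
$$M_{cpb}(A,q_k')=M_{cpb}(\beta_{w_k}(A),q_k')\ge M_{cpb}(S,q_k'\circ V_k)>K.\qedhere$$
\end{proof}

\begin{theorem}\label{main}
Suppose $A$ and $A'$ are a.c.\ contractions, and $G$ is a quasiaffinity with $GA=A'G$. The following are equivalent.

{\rm(i)} $G$ factors through a Pisier operator.

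{\rm(ii)} For every $M>1$, $G$ factors through a Pisier operator $T$ with $M_{pb}(T)\le M$.

{\rm(iii)} Condition \eqref{cn} fails.
\end{theorem}

\begin{proof}
In view of Proposition \ref{obstr}, only (iii)$\Rightarrow$(ii) needs a proof. Put $\cE_0=\cH$, $R_0=A$, $V_0=I$, $q_0=\|\cdot\|$. For $k\ge1$ apply Lemma \ref{step} with $q=q_{k-1}$, $K=k$ and a number $\eta_k\le2^{-k}$ specified below. This gives $\cE_k$, $R_k$, $V_k$ and $q_k=q'$. Put
$$\Pi_k=(GV_0,\dots,GV_k)\colon\cE_0\oplus\dots\oplus\cE_k\to\cH'.$$
Since $G$ is injective, the quotient of $R_0\oplus\dots\oplus R_k$ by $\ker\Pi_k$ is unitarily equivalent to $A$ acting on $(\cH,q_k)$. Its adjoint is the restriction of $R_0^*\oplus\dots\oplus R_k^*$ to the closure of the range of $\Pi_k^*$. Therefore the norm $s_k(y)=\|\Pi_k^*y\|$ satisfies $M_{cpb}(A'^*,s_k)>k$. Choose a matrix polynomial $P_k$ and a tuple $y_k$ of vectors of $\cH'$ such that
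$$\|P_k\|_\infty\le1,\qquad s_k(y_k)=1,\qquad s_k(P_k(A'^*)y_k)>k.$$
At every later step $j>k$ we require that $\eta_j\|y_k\|\le2^{-j}$.

The row $\Pi=(GV_j)_{j\ge0}$ is bounded and intertwines $R=\oplus_jR_j$ with $A'$. Let $T$ be the quotient of $R$ by $\ker\Pi$. Then $M_{pb}(T)\le M$. As above, $M_{cpb}(T)=M_{cpb}(A'^*,s)$, where $s(y)=\|\Pi^*y\|$. We have $s\ge s_k$ and $s(y_k)^2\le1+\sum_{j>k}4^{-j}\le2$. Hence $M_{cpb}(T)=\infty$.

Let $X$ be the injective operator induced by $\Pi$, and let $Yx$ be the class of $(x,0,0,\dots)$. Then \eqref{fac} holds. In particular, $X$ has dense range and $Y$ is injective. The class of a finitely supported sequence $(f_j)$ is $Y\sum_jV_jf_j$, so $Y$ has dense range as well.
\end{proof}

\begin{corollary}
{\rm(i)} Let $A$ be an a.c.\ isometry. A quasiaffinity $G\in\{A\}'$ factors through a Pisier operator if and only if $G$ is not invertible.

{\rm(ii)} Let $\theta$ be inner, and let $g\in H^\infty$ be such that $g(T_\theta)$ is a quasiaffinity. Then $g(T_\theta)$ factors through a Pisier operator if and only if the ideal $gH^\infty+\theta H^\infty$ contains no Carleson--Newman product.
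\end{corollary}

\begin{proof}
In (i), $B(A)$ is an isometry. In (ii), \eqref{cn} means that $B(T_\theta)=Zg(T_\theta)$ for a bounded $Z$, which necessarily commutes with $T_\theta$. By Sarason's theorem [SFBK, Theorem X.2.10], $Z=f(T_\theta)$ with $f\in H^\infty$. The equality then says that $B-fg\in\theta H^\infty$.
\end{proof}

\section{The case when the product is an outer function of the contraction}

The rate $e^{-c\sqrt k}$ below is the one in Yanagihara's description of the dual of the Smirnov class [Y]. The additional difficulty here is that the product $B$ in \eqref{cn} depends on the outer function.

\begin{theorem}\label{outer}
For an a.c.\ contraction $A$ exactly one of the following holds.

{\rm(i)} There is an outer $g\in H^\infty$ such that $g(A)$ factors through a Pisier operator.

{\rm(ii)} There are a Carleson--Newman product $B$ and $c>0$ such that $\|A^kB(A)\|=O(e^{-c\sqrt k})$.
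\end{theorem}

\begin{proof}
Assume (ii). Let $g\in H^\infty$ be outer, and write $1/g=\sum d_kz^k$. For every $\varepsilon>0$ the Poisson formula gives $\log|1/g(z)|\le C_\varepsilon+\varepsilon/(1-|z|)$. Cauchy's estimate on the circle $1-|z|=\sqrt{\varepsilon/k}$ yields $d_k=O(e^{3\sqrt{\varepsilon k}})$. So $Z=\sum d_kA^kB(A)$ converges absolutely. Letting $t\to1$ in $\bigl(\sum d_kt^kA^kB(A)\bigr)g(tA)=B(A)$, we get $Zg(A)=B(A)$. By Theorem \ref{main}, (i) fails.

Now assume that (i) fails, so that \eqref{cn} holds for $G=g(A)$ whenever $g\in H^\infty$ is outer. For $a>0$ let $\cO_a$ be the set of $h\in\cB$ which are invertible in $H^\infty$ and satisfy $|h(0)|\ge e^{-a}$. It contains the functions
$$h_{a,\xi}(z)=\exp\bigl(-a/(1-\xi z)\bigr),\qquad\xi\in\D.$$
Put $\cW(a)=\bigcup_{h\in\cO_a}\cW_{h(A)}$.

\emph{Step 1: uniform constants.} There are $N\ge1$ and $\delta>0$ such that every $h\in\cO_\delta$ admits a Blaschke product $B_h$ with
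\begin{equation}\label{unif}
\kappa(B_h)\le N,\qquad\|B_h(A)x\|\le N\|h(A)x\|,\quad x\in\cH.
\end{equation}
Otherwise, choose $h_k\in\cO_{2^{-k}}$ for which this fails with $N=k$. Let $g$ be outer with $\log|g|=\sum_k\log|h_k|$ on $\T$. Then $\|g(A)x\|\le\|h_k(A)x\|$ for all $k$, so \eqref{cn} fails for $g(A)$, a contradiction.

If $h\in\cO_\delta$ and $W\in\cW_{h(A)}$, then $\|B_h(A)W\|\le N$. By Lemma \ref{omega}(iv),
\begin{equation}\label{N1}
L(\omega_W)\le N_1:=N+\log2N\quad\text{for all }W\in\cW(\delta).
\end{equation}

\emph{Step 2: the points where $\omega_W$ can be small.} Put $r=4^{-N}/(10N)$ and $\tau_0=r^{4N}/(2N)$. Let $E$ be the set of $z$ such that $\omega_W(z)<\tau_0$ for some $W\in\cW(\delta)$. We claim that $E$ is covered by the disks $D(\lambda,1/2)$ centered at the zeros of one Carleson--Newman product.

Let $z\in E$, with corresponding $W\in\cW_{h(A)}$. There are $\lambda\in D(z,r)$ and a unit vector $x$ with $\|\beta_\lambda(A)x\|<r$. Indeed, suppose not, and remove from $B_h$ its zeros in $D(z,r)$. By Lemma \ref{basic}(iii), the remaining product $B'$ satisfies $\|B'(A)W\|\le Nr^{-2N}$ and $|B'(z)|\ge r^{2N}$. Then $\omega_W(z)\ge\tau_0$ by Lemma \ref{omega}(iv), which is false.

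For $f\in\cB$, dividing $f-f(\lambda)$ by $\beta_\lambda$ and using \eqref{lip}, we get $\|f(A)x-f(z)x\|\le4r$. Suppose $h'\in\cO_\delta$ and $|h'(z)|\le r$. Then \eqref{unif} gives
$$|B_{h'}(z)|\le4r+5Nr<4^{-N},$$
so $B_{h'}$ has a zero in $D(z,1/2)$ by Lemma \ref{basic}(iii). If $|\xi|$ is close to $1$, then $|h_{\delta,\xi}|<r$ near the point $\overline\xi/|\xi|$. Hence finitely many functions $h'$ serve all $z\in E$ outside a compact subset of $\D$. The product of the corresponding $B_{h'}$ and a suitable finite Blaschke product proves the claim.

\emph{Step 3: one product for all $h$.} Fix an integer $n>64N_1$. Put $a=\delta/n$ and $\Omega=\{\omega_W:W\in\cW(a)\}$. Take $\tau<\tau_0$ as in Lemma \ref{merge}, with $N_1$ in place of $N$ and $c=1/n$. Every $(\Omega,\tau)$-admissible set lies in $E$.

No admissible set has $n$ points in one disk $D(\lambda,1/2)$. Indeed, suppose $\Lambda$ consists of $n$ such points, with corresponding $W_i\in\cW_{h_i(A)}$, $h_i\in\cO_a$. Since $h_1\cdots h_n\in\cO_\delta$, all sums $\frac1n\sum_i\epsilon_iW_i$ belong to $\cW(\delta)$. By \eqref{N1} and Lemma \ref{merge}, $3n/4\le\kappa(B_\Lambda)\le48N_1$, contrary to the choice of $n$.

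By Step 2 and Lemma \ref{basic}(iv), the numbers $\kappa(B_\Lambda)$ are bounded over all admissible sets. Lemmas \ref{fekete} and \ref{enough} now give a Carleson--Newman product $B$ and a constant $C$ such that
$$\|B(A)h(A)^{-1}\|\le C\quad\text{for all }h\in\cO_a.$$

\emph{Step 4: the rate.} Write $\exp(a/(1-z))=\sum c_kz^k$. Taking $h=h_{a,\xi}$ and applying Cauchy's estimate in $\xi$, we obtain $c_k\|A^kB(A)\|\le C$. For $j=\lfloor\sqrt{ak}/2\rfloor$ we have
$$c_k\ge\frac{a^{j+1}}{(j+1)!}\binom{k+j}{j}\ge\frac a{j+1}\cdot\frac{(ak)^j}{(j!)^2}\ge\frac{a\,4^j}{j+1}\ge a\,2^j.$$
This proves (ii).
\end{proof}

Recall that $A$ is of class $C_{00}$ if $A^k\to0$ and $A^{*k}\to0$ strongly.

\begin{corollary}
Alternative {\rm(i)} holds for every a.c.\ contraction which is not of class $C_{00}$. It holds for $T_\theta$ if and only if $\theta$ is not a Carleson--Newman product.
\end{corollary}

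\begin{proof}
Condition (ii) is preserved by taking adjoints, so in the first assertion we may assume that $A^k\not\to0$ strongly. The isometric asymptote of $A$ gives an a.c.\ isometry $V$ and $J\ne0$ with $JA=VJ$. Then $\|J\|=\|V^kB(V)J\|\le\|J\|\|A^kB(A)\|$, and (ii) fails.

If $\theta$ is a Carleson--Newman product, then (ii) holds with $B=\theta$. Otherwise $L(|\theta|)=\infty$ by Lemma \ref{basic}(ii). By Lemma \ref{basic}(v) and Vitali's theorem, $\theta\circ\beta_{w_j}\to0$ locally uniformly for some $w_j$, and necessarily $|w_j|\to1$. If $\kappa(B)\le N$, there are $z_j\in D(w_j,1/2)$ with $|B(z_j)|\ge e^{-N}$. Evaluating at these points, we find $\|T_\theta^kB(T_\theta)\|=\operatorname{dist}(z^kB,\theta H^\infty)\ge e^{-N}$ for all $k$.
\end{proof}

\section{Contractions which are not quasisimilar to Pisier operators}

A subspace is \emph{hyperinvariant} for $A$ if it is invariant under $\{A\}'$. If $\sigma(A)\subset\D$, then each $B(A)$ differs by an invertible factor from some $p(A)$, where $p$ is a nonzero polynomial, and conversely. In that case polynomials may replace Carleson--Newman products in \eqref{cn}.

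\begin{theorem}\label{rigid}
An a.c.\ contraction $A$ is quasisimilar to no Pisier operator if and only if $\cH$ is the direct sum of hyperinvariant subspaces $\cH_1$ and $\cH_2$, possibly zero, such that the restrictions $A_i=A|_{\cH_i}$ have the following properties.

{\rm(a)} $A_1$ is annihilated by a Carleson--Newman product, and $\sigma(A_2)\subset\D$.

{\rm(b)} For every quasiaffinity $G\in\{A_2\}'$ there is a nonzero polynomial $p$ such that $\|p(A_2)x\|\le\|Gx\|$ for all $x\in\cH_2$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the first property means that \eqref{cn} holds for all quasiaffinities in $\{A\}'$. Given a hyperinvariant decomposition satisfying (a), these are exactly the direct sums of quasiaffinities from $\{A_1\}'$ and $\{A_2\}'$. So the property is then equivalent to (b). It remains to find such a decomposition when $A$ is quasisimilar to no Pisier operator.

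Take $B$ from Theorem \ref{outer}(ii) and a positive integer $N\ge\kappa(B)$. Let $\Delta$ be the union of the open $\rho$-disks of radius $r=1/(16N)$ centered at the zeros of $B$. By Lemma \ref{basic}(iii), each component of $\Delta$ consists of at most $2N$ disks, and so has $\rho$-diameter at most $1/4$. By the same lemma, $|B|\ge\varepsilon:=r^{2N}$ off $\Delta$.

Choose $k\ge1$ such that $f(z)=z^kB(z)$ satisfies $\|f(A)\|\le\varepsilon/4$. Let $\Delta_0$ be the union of the disk $\{|z|^k<1/2\}$ with the components of $\Delta$ that meet it. Let $\Delta_1,\Delta_2,\dots$ be the remaining components. For $z\in\D\setminus\bigcup_j\Delta_j$ we have $\|(f(z)-f(A))^{-1}\|\le4/\varepsilon$. Also $f(z)-f(A)=(z-A)f_z(A)$ with $\|f_z\|_\infty\le2/(1-|z|)$. Hence, for these $z$,
\begin{equation}\label{res}
\|(z-A)^{-1}\|\le C/(1-|z|).
\end{equation}
In particular, each set $\sigma(A)\cap\Delta_j$ is open and closed in $\sigma(A)$. Let $P_j$ be its Riesz projection.

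Put $\mathcal M=\bigcap_j\ker P_j$. The operator $A|_{\mathcal M}$ has no spectrum in $\D$. On each $\Delta_j$ the function $1-|z|$ varies by a uniformly bounded factor. So, by the maximum principle, $A|_{\mathcal M}$ satisfies \eqref{res} throughout $\D$, with a larger $C$. Cauchy's estimate gives $\|(A|_{\mathcal M})^{-n}\|=O(n)$, and the decay of $\|A^nB(A)\|$ forces $B(A|_{\mathcal M})=0$. Each Blaschke factor is invertible at $A|_{\mathcal M}$, so all tails of $B$ annihilate this operator. The tails tend to $1$, whence $\mathcal M=\{0\}$. The same argument for $A^*$ shows that the ranges of the $P_j$ span $\cH$.

Put $d_j(n)=\min\{\|h(A)P_j\|:h\in\cB_n\}$; the minimum exists by compactness and lower semicontinuity. Choose $t_j>0$ such that $t_j\|P_j\|\le2^{-j}$ and
$$j\,t_j\|P_j\|<d_j(n)\quad\text{whenever }1\le n\le j\text{ and }d_j(n)>0.$$
Then $G=\sum_jt_jP_j$ is a quasiaffinity in $\{A\}'$. By \eqref{cn}, there are an integer $n$ and a constant $C$ such that $d_j(n)\le Ct_j\|P_j\|$ for all $j$. Hence $d_j(n)=0$ for all $j$ greater than some $j_0$.

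For these $j$, some function in $\cB_n$ annihilates $A|_{P_j\cH}$. So does the Blaschke product formed by its zeros in $\Delta_j$, of which there are at most $4n$. By Lemma \ref{basic}(iv), the product $B'$ of all these finite products is a Carleson--Newman product. Let $\cH_1$ and $\cH_2$ be the kernel and the range of $\sum_{j\le j_0}P_j$. Then $B'(A)\cH_1\subset\mathcal M=\{0\}$, and (a) holds.
\end{proof}

\begin{corollary}
Let $A$ be an a.c.\ contraction which is normal or of class $C_0$. Then $A$ is quasisimilar to a Pisier operator if and only if no Carleson--Newman product annihilates $A$.
\end{corollary}

\begin{proof}
It suffices to show that the operator $A_2$ in Theorem \ref{rigid} must be algebraic. If a nonzero $H^\infty$ function annihilates $A$, this follows from $\sigma(A_2)\subset\D$. If $A$ is normal, so is $A_2$. Suppose $\sigma(A_2)$ has an accumulation point $\lambda$. Then (b) fails for $G=\gamma(A_2)$, where $\gamma(z)=\exp(-1/|z-\lambda|)$ for $z\neq\lambda$ and $\gamma(\lambda)=1$.
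\end{proof}

\begin{remark}
In general $A_2$ need not be algebraic. Let $Au_k=2^{-k}u_{k+1}$, where $(u_k)_{k\ge0}$ is an orthonormal basis. If $G\in\{A\}'$ and $Gu_0=\sum_na_nu_n$, then $Gu_k=\sum_na_n2^{-nk}u_{k+n}$. So $G-a_0I$ is Hilbert--Schmidt and strictly triangular, hence quasinilpotent. If $G$ has dense range, then $a_0\ne0$ and $G$ is invertible. Thus $A$ satisfies (b), although it is quasinilpotent and not nilpotent.
\end{remark}

Such exceptions disappear if only one of the two quasiaffinities is required.

\begin{theorem}
Let $A$ be an a.c.\ contraction. A Pisier operator $T$ and a quasiaffinity $Y$ with $YA=TY$ exist if and only if no Carleson--Newman product annihilates $A$.
\end{theorem}

\begin{proof}
Suppose $B(A)=0$ for a Carleson--Newman product $B$, and $YA=TY$ with $T$ polynomially bounded and $Y$ a quasiaffinity. Then $B(T)=0$ in the calculus from the proof of Proposition \ref{obstr}. So $B$ is good, and that proof shows that $T$ is similar to a contraction.

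For the converse, Theorem \ref{rigid} reduces the problem to the case where $\sigma(A)\subset\D$ and $A$ is not algebraic. Let $(u_j)_{j\ge1}$ be an orthonormal basis of $\cH$. The operators $J_j\colon\cH\to H^2$, $J_jx=\sum_n\langle A^nx,u_j\rangle z^n$, are compact, and $J_jA=S^*J_j$.

No estimate $\|p(A)x\|\le C\sum_{j\le d}\|J_jx\|$ holds with a nonzero polynomial $p$. Otherwise such an estimate would hold with a finite Blaschke product $b$. As $b(S^*)$ is isometric on a subspace of finite codimension, we would get $\|b(A)x\|\le C\sum_{j\le d}\|J_jb(A)x\|$ on a subspace of finite codimension. By compactness of the $J_j$, the operator $b(A)$ would have finite rank, and $A$ would be algebraic.

The polynomials of degree at most $d$ with $\|p\|_\infty=1$ form a compact set. Hence there is a finite set $E_d\subset\{x:\sum_{j\le d}\|J_jx\|\le1\}$ such that $\max_{x\in E_d}\|p(A)x\|>d$ for all these $p$. Choose $0<t_j\le2^{-j}$ such that $t_j\|J_j\|\le2^{-j}$ and $t_j\|J_jx\|\le2^{-j}$ for $x\in E_1\cup\dots\cup E_j$. The operator $Gx=(t_jJ_jx)_j$ is injective, and $\|Gx\|\le1$ on every $E_d$. Let $A'$ be the restriction of $\oplus_jS^*$ to the closure of its range. Then $A'$ is an a.c.\ contraction, $GA=A'G$, and \eqref{cn} fails. Apply Theorem \ref{main}.
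\end{proof}

\section*{References}

[G1] M. F. Gamal', Examples of cyclic polynomially bounded operators that are not similar to contractions, arXiv:2412.14130.

[G2] M. F. Gamal', Examples of cyclic polynomially bounded operators that are not similar to contractions, II, arXiv:1803.03626.

[G3] M. F. Gamal', A sufficient condition for the similarity of a polynomially bounded operator to a contraction, arXiv:1803.10174.

[Ga] J. B. Garnett, {\it Bounded analytic functions}, Academic Press, New York, 1981.

[H] P. R. Halmos, Ten problems in Hilbert space, {\it Bull. Amer. Math. Soc.}, {\bf 76} (1970), 887--933.

[HW] M. Hartz and B. D. Wick, Ideal membership in $H^\infty$: Toeplitz corona approach, {\it Integral Equations Operator Theory}, {\bf 90} (2018); arXiv:1709.07939.

[J] P. W. Jones, $L^\infty$ estimates for the $\overline\partial$ problem in a half-plane, {\it Acta Math.}, {\bf 150} (1983), 137--152.

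[K] L. K\'erchy, Quasianalytic polynomially bounded operators, {\it Operator Theory: the State of the Art}, Theta, Bucharest, 2016, 75--101.

[M] W. Mlak, Algebraic polynomially bounded operators, {\it Ann. Polon. Math.}, {\bf 29} (1974), 133--139.

[MS] G. McDonald and C. Sundberg, Toeplitz operators on the disc, {\it Indiana Univ. Math. J.}, {\bf 28} (1979), 595--611.

[Pa] V. I. Paulsen, Every completely polynomially bounded operator is similar to a contraction, {\it J. Funct. Anal.}, {\bf 55} (1984), 1--17.

[Pi] G. Pisier, A polynomially bounded operator on Hilbert space which is not similar to a contraction, {\it J. Amer. Math. Soc.}, {\bf 10} (1997), 351--369.

[SFBK] B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, {\it Harmonic analysis of operators on Hilbert space}, Springer, New York, 2010.

[T] S. Treil, The problem of ideals of $H^\infty$: beyond the exponent $3/2$, {\it J. Funct. Anal.}, {\bf 253} (2007), 220--240.

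[Y] N. Yanagihara, Multipliers and linear functionals for the class $N^+$, {\it Trans. Amer. Math. Soc.}, {\bf 180} (1973), 449--461.

\end{document}
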